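\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Rh}{\hat R}
\newcommand{\Cu}{C^{\uparrow}}
\newcommand{\Cd}{C_{\downarrow}}
\newcommand{\bu}{\bullet}
\newcommand{\ci}{\circ}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\DL}{\Delta_L}
\newcommand{\DR}{\Delta_R}
\newcommand{\T}[2]{T^{#1}{}_{#2}}
\newcommand{\RR}[2]{\hat R^{#1}{}_{#2}}
\newcommand{\dotimes}{\mathbin{\dot\otimes}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\sl Proof:} }
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\title{\bf The Bicovariant Calculus on $ISO_{q,r}(N)$\\ and on Quantum Orthogonal Planes\\ from a Single Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct construction of the $(N+2)$-dimensional bicovariant calculus of Aschieri, Castellani and Scarfone on the multiparametric quantum group $ISO_{q,r}(N)$. The one-forms are defined by a single $R$-matrix relation. Bicovariance takes one line on each side, and the differential is read off from one row of the $R$ matrix. No calculus on $SO_{q,r}(N+2)$, no dual algebra and no structure theorem for bicovariant bimodules is needed. The only condition on the parameters is $r^2\neq1$.

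One column of the same relation gives the calculus on the quantum orthogonal plane, and dropping one basis form gives the $SO_{q,r}(N)$-covariant calculus without dilatations. We also recover the real forms, including quantum Minkowski space, and the linear conjugation of the partial derivatives.
\end{abstract}

\section{Introduction}

Field theory on a deformed spacetime calls for a differential calculus that respects the deformed Poincar\'e group. For the multiparametric groups $ISO_{q,r}(N)$ of ref.~\cite{AC1}, bicovariant calculi in the sense of \cite{Wor} were first studied in the twisted case $r=1$, see \cite{AC2}. The main result of ref.~\cite{ACS} removes this restriction: $ISO_{q,r}(N)$ carries a bicovariant calculus of dimension $N+2$, which is trivial on the rotations and restricts to a free calculus on the quantum plane with dilatations.

The proof in \cite{ACS}, also presented in \cite{thesis}, starts from the $(N+2)^2$-dimensional calculus on $SO_{q,r}(N+2)$, built with the $L^\pm$ functionals \cite{Jurco} and Woronowicz's structure theorem. Six families of functionals and a block of the adjoint representation are selected and shown to survive the projection onto $ISO_{q,r}(N)$. The commutations and differentials are then computed case by case, and the latter are inverted. Ref.~\cite{AC3} reaches the tangent vectors by projection as well, through the enveloping algebra.

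Here we work on $ISO_{q,r}(N)$ from the start. We take a column $\theta$ of $N+2$ one-forms and postulate
\[
T_1\theta_2=\Rh\,\theta_1T_2\,c ,
\]
with $c$ a diagonal matrix. The braid and metric identities make this relation consistent, and the triangularity of $R$ makes it compatible with the zeros of $T$. The two covariance conditions are instances of the $RTT$ relations. The complete existence proof is that of Theorem 3.1. It uses only the definition of the quantum group and standard identities of the $R$ matrix.

The ingredients have precedents. Bimodules defined by one $R$ matrix are the building blocks of the calculi in \cite{Jurco,CSWW}, and writing $d$ as a commutator with an invariant form goes back to \cite{Wor}. The closest method we know is Hermisson's \cite{Her}, which gives one-sided covariant calculi on coideal subalgebras of a coquasitriangular Hopf algebra from a free module and one such relation. It does not directly cover our case: we need covariance on both sides, and the universal $r$-form of $SO_{q,r}(N+2)$ does not pass to the quotient. Our forms $\theta^A$ are rescalings of the right-invariant forms of \cite{ACS}, where one block of the relation above appears as a consequence of the construction. Our contribution is to see that the whole relation can serve as the definition, and that the projection argument and the tables can then be dispensed with. For a different approach to inhomogeneous quantum groups, starting from calculi on the factors, see \cite{AM}.

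Section 2 fixes the notation. In Section 3 we construct the calculus and identify it with that of \cite{ACS}. Section 4 treats the quantum plane, its reduced calculus and the real forms. The $R$-matrix identities that we quote are stated in the Appendix.

\section{The quantum group $ISO_{q,r}(N)$ and its $R$ matrix}

Capital indices run over $\ci<1<\dots<N<\bu$ and lower case indices over $1,\dots,N$. We put $a'=N+1-a$, $\ci'=\bu$, $\bu'=\ci$, and $\la=r-r^{-1}$. Throughout, $\la\neq0$. Repeated indices are summed, except that the scalars $p_{AB},c_A,q_a,\rho_A$ do not by themselves call for a sum.

The metric and the braid matrix $\RR{AB}{EF}=R^{BA}{}_{EF}$ of $SO_{q,r}(N+2)$ are \cite{FRT,multi,AC1}
\begin{gather}
C_{AB}=C^{AB}=r^{-\rho_A}\delta_{AB'},\nonumber\\
\RR{AB}{EF}=p_{BA}\,\delta^B_E\delta^A_F+\la\,[B>E]\,\big(\delta^A_E\delta^B_F-C^{AB}C_{EF}\big).\label{R}
\end{gather}
Here $[B>E]$ is $1$ if $B>E$ and $0$ otherwise. We have $\rho_{A'}=-\rho_A$, with $\rho_\ci=N/2$ and $\rho_a=N/2-a$ for $a<a'$. For $B\neq A,A'$ we have $p_{AB}=r/q_{AB}$, where $q_{BA}=q_{AB'}=q_{A'B}=r^2/q_{AB}$. Finally $p_{AA}=r$ and $p_{AA'}=r^{-1}$ if $A\ne A'$, while $p_{AA}=1$ if $A=A'$. We write $\Cu$ for the column $(C^{AB})$ and $\Cd$ for the row $(C_{AB})$. With $q_a\equiv q_{a\bu}$, define
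\[
c_A=p_{A\bu},\qquad c=\mathrm{diag}(c_\ci,c_a,c_\bu)=\mathrm{diag}(r^{-1},\,r/q_a,\,r).
\]

Four properties can be read off from (\ref{R}).
\begin{enumerate}
\item[(R1)] $\RR{AD}{EF}$ vanishes unless $(E,F)=(D,A)$, or $E<D$ and $F>A$. In the first case it equals $p_{DA}\neq0$.
\item[(R2)] Since $c_Ac_{A'}=1$, the matrix $c\otimes c$ commutes with $\Rh$ and fixes $\Cu$ and $\Cd$.
\item[(R3)] The rows containing the index $\bu$ are
\[
\RR{\bu A}{EF}=c_A\delta^A_E\delta^\bu_F,\qquad
\RR{A\bu}{EF}=c_A^{-1}\delta^\bu_E\delta^A_F+\la\big(\delta^A_E\delta^\bu_F-C^{A\bu}C_{EF}\big).
\]
\item[(R4)] The block $\RR{ab}{ef}$ is the braid matrix $\Rh_N$ of $SO_{q,r}(N)$. The only other entry in the row $(ab)$ is $\RR{ab}{\ci\bu}=-\la r^{-N/2}C^{ab}$.
\end{enumerate}

The algebra $\A=ISO_{q,r}(N)$ has generators $\T AB$ and relations
\begin{gather}
\T a\ci=\T\bu b=\T\bu\ci=0,\label{zero}\\
\Rh\,T_1T_2=T_1T_2\,\Rh,\qquad T_1T_2\,\Cu=\Cu,\qquad \Cd\,T_1T_2=\Cd .\label{RTT}
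\end{gather}
Relations (\ref{RTT}) alone define $SO_{q,r}(N+2)$; as in \cite{ACS}, no determinant condition is imposed. The algebra $\A$ is a Hopf algebra with $\Delta\T AB=\T AD\otimes\T DB$, $\varepsilon(T)=1$ and $\kappa(T)=T^{-1}$ \cite{AC1}. We name its entries as follows:
\[
T=\begin{pmatrix}u&y_b&z\\0&\T ab&x^a\\0&0&v\end{pmatrix},\qquad X^A=\T A\bu=(z,x^a,v).
\]
The element $v$ is group-like, with inverse $u$. By (R3) and (R4), the components $({}^{\bu A}{}_{B\bu})$ and $({}^{ab}{}_{\bu\bu})$ of the $RTT$ relations are
\begin{gather}
c_A\,\T AB\,v=c_B\,v\,\T AB,\label{Tv}\\
(\Rh_N-r)\,x_1x_2=\la r^{-N/2}\,\Cu\,zv .\label{xx}
\end{gather}
In (\ref{xx}), and whenever only lower case indices occur, $\Cu$ and $\Cd$ refer to dimension $N$.

\head{Note 2.1:} Setting $x=y=z=0$ gives a Hopf quotient $\pi:\A\to\mathcal K$. This is the homogeneous group with dilatations, and in it the $\T ab$ generate $SO_{q,r}(N)$ (see the presentation in \cite[Theorem 1]{AC1}).

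\section{Bicovariant calculus on $ISO_{q,r}(N)$}

Recall the definitions \cite{Wor}. A bimodule $\Ga$ over $\A$ is bicovariant if it has commuting left and right coactions $\DL,\DR$ with $\Delta_{L,R}(a\xi b)=\Delta(a)\Delta_{L,R}(\xi)\Delta(b)$. A bicovariant first order calculus is such a bimodule with a derivation $d:\A\to\Ga$, such that the elements $a\,db$ span $\Ga$, $\DL d=(id\otimes d)\Delta$ and $\DR d=(d\otimes id)\Delta$.

\head{Theorem 3.1:} Let $\Ga$ be the free right $\A$-module with basis $\theta^A$.

(i) There is a unique bimodule structure on $\Ga$ with
\begin{equation}
\boxed{\;\T AB\,\theta^D=c_B\,\RR{AD}{EF}\,\theta^E\,\T FB\;}\qquad\text{i.e.}\quad T_1\theta_2=\Rh\,\theta_1T_2\,c .\label{main}
\end{equation}
The $\theta^A$ are also a left basis, and $\theta^\ci\A=\A\theta^\ci$.

(ii) $\Ga$ is a bicovariant bimodule with
\begin{equation}
\DL\theta^A=\T AB\otimes\theta^B,\qquad \DR\theta^A=\theta^A\otimes v .\label{coact}
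\end{equation}

(iii) With $\tau=-r^{-1}\theta^\bu u$, the map $da=\la^{-1}(\tau a-a\tau)$ defines a bicovariant first order calculus, and
\begin{equation}
d\T AB=\delta^\bu_B\,\theta^A-r^{-1}c_B\,C^{A\bu}\,C_{EF}\,\theta^E\T FB\,u .\label{dT}
\end{equation}
In particular $d\T ab=0$, $dx^a=\theta^a$ and $dv=\theta^\bu$.

\pf (i) Formula (\ref{main}) makes the free algebra on the symbols $\T AB$ act on $\Ga$ by right-module maps. We must check that the relations of $\A$ annihilate $\theta$. By (R1), $\T AB\theta^D$ involves only the $\T FB$ with $F\ge A$. These vanish if $\T AB$ is one of the entries (\ref{zero}). Next, applying (\ref{main}) twice gives
\[
T_1T_2\,\theta_3=S\;\theta_1\,T_2T_3\,(c\otimes c),\qquad S=\Rh_{23}\Rh_{12}.
\]
The braid and metric identities (\ref{braid}), (\ref{metric}) say that
\[
\Rh_{12}S=S\Rh_{23},\qquad S(1\otimes\Cu)=\Cu\otimes1,\qquad(\Cd\otimes1)S=1\otimes\Cd .
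\]
Together with (R2), they turn each relation (\ref{RTT}) standing to the left of $\theta$ into the same relation standing to its right, where it holds. So $\Ga$ is a bimodule.

By (R1) again, each $\bigoplus_{E\le D}\theta^E\A$ is a sub-bimodule, and
\begin{equation}
a\,\theta^D\equiv\theta^D\sigma_D(a)\quad\text{modulo}\ \bigoplus_{E<D}\theta^E\A ,\label{tri}
\end{equation}
where $\sigma_D$ is an algebra endomorphism with $\sigma_D(\T AB)=p_{DA}c_B\T AB$. It multiplies every monomial by a nonzero number, so it is bijective. By induction on $D$, the $\theta^E$ with $E\leq D$ are a left basis of $\bigoplus_{E\le D}\theta^E\A$.

(ii) Extend (\ref{coact}) by $\Delta_{L,R}(\theta^Aa)=\Delta_{L,R}(\theta^A)\Delta(a)$. Compatibility with left multiplication needs checking only on $T_1\theta_2$. Writing $\dotimes$ for the tensor product combined with matrix multiplication, we find
\begin{align*}
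\Delta(T_1)\DL(\theta_2)&=T_1T_2\Rh\dotimes\theta_1T_2c=\Rh\,T_1T_2\dotimes\theta_1T_2c=\DL(\Rh\,\theta_1T_2c),\\
\Delta(T_1)\DR(\theta_2)&=\Rh\,\theta_1T_2\dotimes c\,Tv=\Rh\,\theta_1T_2\dotimes vT\,c=\DR(\Rh\,\theta_1T_2c).
\end{align*}
The first line uses the $RTT$ relations and the second uses (\ref{Tv}). The coaction axioms and the commutation of $\DL$ with $\DR$ are evident on the $\theta^A$, hence hold on $\Ga$.

(iii) Since $\DL\theta^\bu=v\otimes\theta^\bu$ and $\DR\theta^\bu=\theta^\bu\otimes v$, the form $\tau$ is invariant on both sides. So the derivation $d$ commutes with both coactions. Put $D=\bu$ in (\ref{main}) and insert (R3):
\[
\T AB\,\theta^\bu=\frac{c_B}{c_A}\,\theta^\bu\T AB+\la c_B\big(\theta^A\T\bu B-C^{A\bu}C_{EF}\theta^E\T FB\big).
\]
Multiply on the right by $-r^{-1}u$. By (\ref{Tv}) the first term on the right becomes $\tau\T AB$. As $\T\bu B=\delta^\bu_Bv$, this is (\ref{dT}).

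The span of the $a\,db$ is a sub-bimodule by the Leibniz rule, and it contains $\theta^a=dx^a$ and $\theta^\bu=dv$. By (R4), the case $(A,D,B)=(a,b,\bu)$ of (\ref{main}) reads
\begin{equation}
x^a\,dx^b=r\,\RR{ab}{ef}\,dx^e\,x^f-\la r^{1-N/2}\,C^{ab}\,\theta^\ci v .\label{xdx}
\end{equation}
Taking $b=a'$ shows that the span contains $\theta^\ci$ too. \QED

\head{Note 3.1:} In \cite{ACS} the last step is done by solving for the one-forms in terms of $dz,dx^a,dv$, which requires $r^N\neq1$. Equation (\ref{xdx}) makes that condition unnecessary.

\medskip
It remains to see that this is the calculus of \cite{ACS}. There it is specified in a left-invariant basis, by means of the functionals $L^\pm$ on $SO_{q,r}(N+2)$. These are the triangular matrix representations with $L^{+A}{}_E(\T FB)=R^{FA}{}_{BE}$ and $L^{-A}{}_E(\T FB)=(R^{-1})^{AF}{}_{EB}$. The next statement contains Theorems 4.1 and 4.2 of \cite{ACS}.

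\head{Theorem 3.2:} The forms $\omega^A=-c_A\,\kappa(\T AB)\,\theta^B$ are a left basis of $\Ga$, with $\omega^\bu=\tau$ and
\begin{equation}
\DL\omega^A=I\otimes\omega^A,\qquad \DR\omega^A=\omega^B\otimes v\,\kappa(\T AB),\qquad \omega^Aa=(f^A{}_E*a)\,\omega^E .\label{omega}
\end{equation}
Here $f*a=(id\otimes f)\Delta a$, and the $f^A{}_E$ are functionals on $\A$ whose pullbacks to $SO_{q,r}(N+2)$ are $\kappa(L^{+\bu}{}_\bu)L^{-A}{}_E$. In particular the latter vanish on the ideal generated by (\ref{zero}).

\pf The $\omega^A$ are a left basis because $T$ is invertible. By (R3), $v\theta^\bu=r^2\theta^\bu v$, so $\omega^\bu=-ru\theta^\bu=\tau$. The two coactions follow from (\ref{coact}) and from $c_A\kappa(\T AB)v=c_Bv\kappa(\T AB)$, a consequence of (\ref{Tv}).

Write $\theta=T\xi$ in (\ref{main}), multiply by $\Rh^{-1}$, use the $RTT$ relations and cancel $T_1$. The result is $\xi_1T_2\,c=T_2\Rh^{-1}\xi_2$. Since $\omega=-c\,\xi$, by (R2) this means
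\begin{equation}
\omega^A\,\T DB=\T DF\;c_F^{-1}(R^{-1})^{AF}{}_{EB}\;\omega^E .\label{omT}
\end{equation}
Define the homomorphism $\Phi$ from $\A$ to matrices over $\A$ by $\omega^Aa=\Phi^A{}_E(a)\omega^E$, and put $f=\varepsilon\circ\Phi$. By (\ref{omT}), the homomorphisms $\Phi$ and $f*$ agree on the generators, so they are equal. Also $f^A{}_E(\T FB)=c_F^{-1}(R^{-1})^{AF}{}_{EB}$. The representation $\kappa(L^{+\bu}{}_\bu)L^-$ has the same values on the generators, because $L^{+\bu}{}_\bu$ is the character $T\mapsto c$. \QED

The differential in \cite{ACS} is $\la^{-1}[\omega^\bu,\cdot\,]$, so the two calculi coincide. In particular they have the same tangent vectors $\chi_A=\la^{-1}(f^\bu{}_A-\delta^\bu_A\varepsilon)$, and the same $q$-Lie algebra and exterior algebra, which the first order calculus determines \cite{Wor}.

\section{Calculi on the quantum orthogonal plane}

\subsection{The $ISO_{q,r}(N)$-bicovariant calculus}

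Let $M\subset\A$ be the subalgebra generated by $x^a,u,v$. It contains $z$, by (\ref{xx}). Let $\Ga_M$ be the span of the $a\,db$ with $a,b\in M$, and let $L=C_{ab}x^ax^b$.

\head{Commutations}

\smallskip\noindent
The last column of (\ref{main}) is
\begin{equation}
X_1\theta_2=r\Rh\,\theta_1X_2,\qquad\text{in particular}\quad v\,\theta^A=rc_A\,\theta^Av .\label{Xtheta}
\end{equation}
It involves no $\T ab$, and this gives Proposition 5.1 of \cite{ACS}.

\head{Proposition 4.1:} The $\theta^A$ are a left and a right basis of $\Ga_M$ over $M$, and
\[
\DL\Ga_M\subset\A\otimes\Ga_M,\qquad\DR\Ga_M\subset\Ga\otimes M .
\]
If $r^N\ne1$, then $dz,dx^a,dv$ are also a left and a right basis. If moreover $r^{N-2}\neq-1$, so are $dL,dx^a,dv$.

\pf By (\ref{Xtheta}), $\bigoplus\theta^AM$ is an $M$-bimodule. The maps $\sigma_D$ restrict to automorphisms of $M$, so by (\ref{tri}) the $\theta^A$ are a left basis of it. It contains $\tau$, hence $\Ga_M$. Conversely $\Ga_M$ is an $M$-bimodule containing every $\theta^A$, by (\ref{xdx}). The two inclusions follow from (\ref{coact}) and $\Delta M\subset\A\otimes M$.

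For the other bases we need only the coefficient of $\theta^\ci$ in $dz$ and in $dL$. By (\ref{dT}), (\ref{Xtheta}) and (\ref{eigen}),
\[
dz=\theta^\ci-r^{-N/2}C_{EF}\,\theta^EX^Fu=\theta^\ci-r^{N/2}C_{EF}\,rc_F\,X^Eu\,\theta^F .
\]
So this coefficient is $1-r^{-N}$ in the right expansion of $dz$, and $1-r^N$ in the left one. Next, contract (\ref{xdx}) with $C_{ab}$ and use $dL=C_{ab}(dx^ax^b+x^adx^b)$:
\[
dL=(1+r^{2-N})\,C_{ab}\,dx^ax^b-\gamma\,\theta^\ci v=(1+r^{N-2})\,C_{ab}\,x^adx^b+r^{N-2}\gamma\,v\,\theta^\ci .
\]
Here $\gamma=\la r^{1-N/2}C_{ab}C^{ab}$, which is nonzero under our conditions by (\ref{eigen}). \QED

The exceptional values are those at which the formulas of \cite{ACS} for these bases have poles.

\head{Note 4.1:} One component of (\ref{Xtheta}) is $z\,dx^a=q_a\,dx^a\,z+r\la\,\theta^\ci x^a$. Table 1 in the arXiv version of \cite{ACS} lists it without the last term, a form valid in the quotient considered next.

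\subsection{The $SO_{q,r}(N)$-covariant calculus}

Equation (\ref{xdx}) shows that $\theta^\ci$ is the only obstruction to closing the commutations on $x$ and $dx$. We therefore pass to $\Ga'=\Ga/\theta^\ci\A$. Let $\mathcal B\subset M$ be the subalgebra generated by the $x^a$, and let $\Ga_{\mathcal B}\subset\Ga'$ be the span of the $g\,dh$ with $g,h\in\mathcal B$.

\head{Proposition 4.2:} $\Ga'$ is a calculus with left and right basis $dx^a,dv$. It is right covariant under $\A$ and left covariant under $\mathcal K$. The calculus $\Ga_{\mathcal B}$ has left and right basis $dx^a$ over $\mathcal B$, is covariant under the coaction $x^a\mapsto\T ab\otimes x^b$ of $SO_{q,r}(N)$, and obeys
\begin{equation}
x_1\,dx_2=r\Rh_N\,dx_1\,x_2 .\label{WZ}
\end{equation}

\pf The basis of $\Ga'$ comes from Theorem 3.1(i). The coactions $\DR$ and $(\pi\otimes id)\DL$ descend, since they send $\theta^\ci$ to $\theta^\ci\otimes v$ and $u\otimes\theta^\ci$. In $\Ga'$, equation (\ref{xdx}) becomes (\ref{WZ}). Hence $\bigoplus dx^a\mathcal B$ is a $\mathcal B$-bimodule, equal to $\Ga_{\mathcal B}$ by the Leibniz rule, and (\ref{tri}) shows that the $dx^a$ are a left basis too. Finally $(\pi\otimes id)\Delta x^a=\T ab\otimes x^b$, and likewise for $dx^a$. \QED

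This is the multiparametric form of the calculus of refs.~\cite{WZ}. In any exterior algebra extending it, differentiating (\ref{WZ}) gives $dx_1\wedge dx_2=-r\Rh_N\,dx_1\wedge dx_2$.

\head{Partial derivatives}

\smallskip\noindent
For the rest of this subsection $\Rh$ means $\Rh_N$. We assume $r^2\ne-1$ and $r^{N-2}\ne-1$, so that the antisymmetrizer (\ref{PA}) is defined. Define operators $\partial_a$ on $\mathcal B$ by $dg=dx^a\,\partial_a g$. As in \cite{OZ}, it is convenient to raise the index: $\partial^a=C^{ab}\partial_b$. In matrix formulas $\partial$ is the column $(\partial^a)$.

\head{Proposition 4.3:} As operators on $\mathcal B$,
\begin{equation}
P_A\,x_1x_2=0,\qquad \partial_1x_2=\Cu+r\Rh^{-1}x_1\partial_2,\qquad P_A\,\partial_1\partial_2=0 .\label{Weyl}
\end{equation}

\pf For the first relation apply $P_A$ to (\ref{xx}). Expanding $d(x^bg)$ with (\ref{WZ}) gives
\[
\partial_cx^b=\delta^b_c+r\RR{be}{cd}\,x^d\partial_e ,
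\]
and raising the index with (\ref{metric}) gives the second. Using the second relation twice, and (\ref{metric}) once more, we get
\[
\partial_1\partial_2x_3=(1+r\Rh_{12})(1\otimes\Cu)\,\partial+r^2\Rh_{23}^{-1}\Rh_{12}^{-1}\,x_1\partial_2\partial_3 .
\]
Apply $(P_A)_{12}$. It kills the first term, and by the braid relation it passes through $\Rh_{23}^{-1}\Rh_{12}^{-1}$ to become $(P_A)_{23}$. So if $P_A\partial_1\partial_2$ annihilates $g$, it annihilates each $x^ag$. It annihilates $I$, hence all of $\mathcal B$. \QED

Two uses of (\ref{metric}) give $C_{ad}C_{bc}Y^{cd}{}_{ef}=Y^{cd}{}_{ab}C_{cf}C_{de}$ for $Y=\Rh$, and so for $Y=P_A$. With lower indices the third relation is thus $(P_A)^{cd}{}_{ab}\,\partial_d\partial_c=0$, as in Table 3 of \cite{ACS}.

\subsection{Real forms}

Let $A\mapsto\tilde A$ be either the identity or, for $N=2n$, the exchange of $n$ and $n+1$. For a matrix $Y$ with two pairs of indices put $(Y^\sharp)^{AB}{}_{EF}=\overline{Y^{\tilde B\tilde A}{}_{\tilde F\tilde E}}$. Assume
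\begin{equation}
|r|=1,\qquad \Rh^\sharp=\Rh^{-1}.\label{real}
\end{equation}
These are the conditions under which $(\T AB)^*=\T{\tilde A}{\tilde B}$ makes $\A$ a Hopf $*$-algebra \cite{AC1}. The first choice gives the signatures $(n,n)$ and $(n,n+1)$. The second gives $(n+1,n-1)$, and quantum Minkowski space for $n=2$.

From (\ref{real}) and (R3) we have $\bar c_A=c_{\tilde A}^{-1}$, and clearly $\overline{C^{AB}}=C^{\tilde B\tilde A}$. By (\ref{skein}) we also have $\Rh_N^\sharp=\Rh_N^{-1}$, and then $P_A^\sharp=P_A$ by (\ref{PA}).

\head{Proposition 4.4:} (i) The rule $(\theta^Aa)^*=a^*\theta^{\tilde A}$ makes $\Ga$ a $*$-bimodule, with $(da)^*=d(a^*)$ and with $*$-preserving coactions. It induces conjugations on $\Ga_M$, $\Ga'$ and $\Ga_{\mathcal B}$.

(ii) The algebra with generators $x^a,\partial^a$ and relations (\ref{Weyl}) has the conjugation
\begin{equation}
(x^a)^*=x^{\tilde a},\qquad(\partial^a)^*=-r^N\partial^{\tilde a},\qquad\text{i.e.}\quad(\partial_a)^*=-r^{N+2\rho_a}\,\partial_{\tilde a}.\label{star}
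\end{equation}

\pf (i) We need $(T_1\theta_2)^*$ to be given by the reversed product. By (\ref{real}), this requirement turns (\ref{main}) into $\theta_1T_2=\Rh^{-1}T_1\theta_2\,c^{-1}$, which is (\ref{main}) again. Involutivity and compatibility with (\ref{coact}) are clear on the $\theta^A$. Moreover $\tau^*=-ru\theta^\bu=\tau$ and $\bar\la=-\la$, whence $(da)^*=d(a^*)$. The last claim holds because $*$ preserves $M$, $\mathcal B$ and $\theta^\ci$.

(ii) The first and third relations are preserved because $P_A^\sharp=P_A$. The conjugate of the second is
\[
x_1\partial_2=-r^{-N}\Cu+r^{-1}\Rh_N\,\partial_1x_2 .
\]
By (\ref{eigen}), this is the second relation multiplied by $r^{-1}\Rh_N$. The map is involutive since $|r|=1$. \QED

Formula (\ref{star}) is the conjugation of \cite{ACS}. It preserves the linear span of the $\partial_a$, which therefore has a basis of hermitian momenta. No scaling operator has to be added to the phase space.

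\appendix
\section{Identities of the orthogonal $R$ matrix}

The following standard identities \cite{FRT,multi} are collected in \cite{AC1}. They hold in each dimension $m$; we use $m=N+2$ and $m=N$. With $K=\Cu\Cd$,
\begin{gather}
\Rh_{12}\Rh_{23}\Rh_{12}=\Rh_{23}\Rh_{12}\Rh_{23},\label{braid}\\
\Rh_{12}^{\pm1}(1\otimes\Cu)=\Rh_{23}^{\mp1}(\Cu\otimes1),\qquad
(\Cd\otimes1)\Rh_{23}^{\pm1}=(1\otimes\Cd)\Rh_{12}^{\mp1},\label{metric}\\
\Rh-\Rh^{-1}=\la(1-K),\label{skein}\\
\Rh\,\Cu=r^{1-m}\Cu,\qquad\Cd\Rh=r^{1-m}\Cd,\qquad
\Cd\Cu=\frac{(1-r^{-m})(1+r^{m-2})}{1-r^{-2}} .\label{eigen}
\end{gather}
In dimension $N$ the antisymmetrizer is
\begin{equation}
P_A=\frac1{r+r^{-1}}\Big(r-\Rh-\frac{\la}{1+r^{N-2}}\,K\Big).\label{PA}
\end{equation}
By (\ref{skein}) and (\ref{eigen}) it is a Laurent polynomial in $\Rh$, with $P_A\Rh=-r^{-1}P_A$ and $P_A\Cu=0$.

\end{document}
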